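\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\av}{A_{V}}
\DeclareMathOperator{\avc}{A_{VC}}
\DeclareMathOperator{\avh}{A_{VH}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\numberwithin{equation}{section}

\begin{document}
\title[Multiply Refined Enumeration of VSASMs]{Multiply Refined Enumeration of
Vertically Symmetric Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count vertically symmetric alternating sign matrices in which arbitrarily many top rows, bottom rows and outer columns are prescribed simultaneously, with an arbitrary weight for the entries $-1$. The answer is a coefficient of an explicit rational function, built from a determinant whose size depends only on the number of prescribed lines. The unweighted case of the second row is a theorem of Fischer and Saikia. Adding the first column gives the doubly refined enumeration that they left open. We prove a corresponding result for vertically and horizontally symmetric matrices, and find a short formula for their singly refined enumeration.
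\end{abstract}
\maketitle

\section{Introduction}

A square matrix is an \emph{alternating sign matrix} (ASM) if the non-zero entries of every row and every column read $1,-1,1,\ldots,-1,1$. These matrices were counted by Zeilberger \cite{Zei96a} and by Kuperberg \cite{Kup96}, and Zeilberger \cite{Zei96b} also counted those with a given first row. Much finer boundary information is now available. Stroganov \cite{Str06} treated two sides of the matrix, and Ayyer and Romik \cite{AR13} and Behrend \cite{Beh13} treated all four. Several rows on the same side were studied by Karklinsky and Romik \cite{KR10}, Fischer \cite{Fis11}, and Colomo and Pronko \cite{CP12}.

Less is known about vertically symmetric ASMs (VSASMs). Kuperberg \cite{Kup02} found their number, and Razumov and Stroganov \cite{RS04} refined it by the first column. Fischer \cite{Fis09} conjectured, and Fischer and Saikia \cite[Theorem 3.2]{FS19} proved, that exactly
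\begin{equation}\label{FS}
\av(2n+1,i)=\frac{(2n+i-2)!\,(4n-i-1)!}{2^{n-1}(4n-2)!\,(i-1)!\,(2n-i)!}
\prod_{k=1}^{n-1}\frac{(6k-2)!\,(2k-1)!}{(4k-1)!\,(4k-2)!}
\end{equation}
VSASMs of order $2n+1$ have the first $1$ of their second row in column $i$. In \cite[Section 10]{FS19} they name the joint distribution of the second row and the first column as a remaining case, for which no conjecture was known. They also ask for a simpler version of their formula for vertically and horizontally symmetric ASMs (VHSASMs).

The closest further work concerns the six vertex model with a reflecting end. Motegi \cite{Mot10} computed two boundary two-point functions. One of them involves a row and a column, and is expressed, for distinct spectral parameters, as a sum of exponentially many determinants of size $n-1$. Passos and Ribeiro \cite{PR19} computed an emptiness formation probability. Determinants for weighted counts of VSASMs with column statistics were given by Fischer and H\"ongesberg \cite{FH22} and by Yang \cite{Yan26}.

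Here we solve the boundary refinement problem for VSASMs at every depth and on all sides at once, keeping track of the number of $-1$'s (Theorem~\ref{main}). Only the singly refined numbers are needed as input (Proposition~\ref{reduce}). The doubly and triply refined enumerations follow (Theorem~\ref{three}). We are not aware of an earlier formula that allows three sides, or two sides to arbitrary depth. The main tool is an inversion formula that removes a strip of rows with U-turns from the lattice and leaves any chosen boundary condition behind.

Section~\ref{sec:six} sets up the six vertex model and states the inversion formula. Section~\ref{sec:v} treats VSASMs and Section~\ref{sec:vh} treats VHSASMs. Section~\ref{sec:end} lists what remains open, and Appendix~\ref{app} proves the inversion formula.

\section{The Six Vertex Model}\label{sec:six}

Write $\bar x=1/x$, $\sigma(x)=x-\bar x$ and $[m]=\{1,\ldots,m\}$. We fix a weight $w>0$. This is no restriction, as our generating functions are polynomials in $w$. Put $\tau=w-2$ and choose $q$ with $(q+\bar q)^2=w$. In the proofs we assume $w\ne4$, so that $\sigma(q^2)\neq0$. The enumeration formulas extend to $w=4$ by continuity.

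\subsection{Configurations and weights}
Place a matrix with entries $0,\pm1$ on the vertices of a rectangular grid. A \emph{configuration} is such a matrix together with a labelling of all edges, including the external ones, by $0$ and $1$, such that at every vertex
\[
\text{right label}-\text{left label}=\text{entry}=\text{lower label}-\text{upper label}.
\]
The two labels encode the two orientations of an edge. A side of the grid \emph{has labels $L$} if its $1$'s are at the positions in $L$, counted from the left or from the top.

Every row and every column has a parameter. Let $\xi$ be the product of the two parameters at a vertex, and put
\[
a(\xi)=\frac{\sigma(q\bar\xi)}{\sigma(q)},\qquad b(\xi)=\frac{\sigma(q\xi)}{\sigma(q)},\qquad c=q+\bar q .
\]
An entry $\pm1$ has weight $c$. An entry $0$ has weight $a(\xi)$ if its four labels agree, and $b(\xi)$ otherwise. The weight of a grid with given boundary labels is the sum, over its configurations, of the product of the vertex weights. If all parameters are $1$, a matrix with entry sum $e$ and with $\nu$ entries $-1$ has weight $c^ew^\nu$.

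Weights are preserved by transposition. They are also preserved by the \emph{flip}, which reverses the order of the rows, complements the vertical labels and inverts all parameters.

We use the Yang--Baxter equation (see \cite{Kup02}) in the following form. Take two adjacent columns with parameters $y,y'$, in this order, with top labels $0$, and with arbitrary fixed labels to their left and right. Let $[\epsilon\epsilon']$ be their weight when the bottom labels are $\epsilon,\epsilon'$, and let $*$ denote the exchange of $y$ and $y'$. Then
\begin{equation}\label{ybe}
[\epsilon\epsilon]^*=[\epsilon\epsilon],\qquad
\sigma(q^2y'\bar y)\,[\epsilon\epsilon']^*=\sigma(q^2)\,[\epsilon\epsilon']+\sigma(y/y')\,[\epsilon'\epsilon]\quad(\epsilon\ne\epsilon').
\end{equation}
By transposition, the same holds for two adjacent rows with left labels $0$.

\subsection{U-turns}
The \emph{double row} $T(x)$ consists of a row with parameter $x$ above a row with parameter $\bar x$. Both left labels are $0$. We sum over the right labels $(0,1)$ and $(1,0)$, with the respective extra weights
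\[
\frac{\sigma(q^2\bar x)}{\sigma(q^2\bar x^2)}\qquad\text{and}\qquad\frac{\sigma(x)}{\sigma(q^2\bar x^2)}.
\]
Thus $T(1)$ is a pair of rows with right labels $(0,1)$. The flip of $T(x)$ is the double row $T'(x)$ in which these two weights are interchanged. A \emph{plain row} has parameter $1$ and label $0$ at both ends.

\begin{lem}\label{move}
The following hold for all top labels, bottom labels and column parameters.
\begin{enumerate}
\item The weight of $T(x)$ has no pole at $x=q$.
\item A plain row above $T'(x)$ has the same weight as $T(x)$ above a plain row.
\end{enumerate}
\end{lem}

\begin{proof}
For the parameters $(q,\bar q)$, equation \eqref{ybe} says $[01]+[10]=0$. Hence $\sigma(q^2\bar x)[01]+\sigma(x)[10]$ vanishes at the simple zero $x=q$ of $\sigma(q^2\bar x^2)$. This proves (1).

For (2) we omit the common denominator, record the three right labels, and apply \eqref{ybe} twice. The subscripts give the order of the row parameters:
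\begin{align*}
\bigl(\sigma(x)[001]+\sigma(q^2\bar x)[010]\bigr)_{1,x,\bar x}
&=\bigl(\sigma(x)[001]+\sigma(q^2)[010]+\sigma(x)[100]\bigr)_{x,1,\bar x}\\
&=\bigl(\sigma(q^2\bar x)[010]+\sigma(x)[100]\bigr)_{x,\bar x,1}.
\end{align*}
The last step uses $\sigma(q^2)^2-\sigma(x)^2=\sigma(q^2x)\sigma(q^2\bar x)$.
\end{proof}

\subsection{A change of variables}
Our results are stated in terms of
\begin{gather*}
\hat u=\frac{(1-u)^2}{wu},\qquad \Omega(s,t)=(1-st)^2-wst(1+s)(1+t),\\
\Theta^+(u,z)=(uz-\delta)(z+\delta),\qquad \Theta^-(u,z)=(u+\delta)(1-\delta),
\qquad\text{where }\delta=\frac{(1-u)(1-z)}{w}.
\end{gather*}
These satisfy $\Theta^+\Theta^-=u^2z^2\,\Omega(\hat u,\hat z)$. For $u=a(x)/b(x)$ and $z=a(y)/b(y)$, the following identities are checked by expanding both sides:
\begin{equation}\label{change}
\begin{gathered}
\bigl(a(xy),\,a(\bar xy),\,a(x\bar y),\,a(\bar x\bar y)\bigr)=b(x)b(y)\,(uz-\delta,\ z+\delta,\ u+\delta,\ 1-\delta),\\
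h(x):=a(x)b(x)=u\,b(x)^2=\frac1{1+\hat u},\qquad x+\bar x=(1+u)\,b(x),\\
\varphi(x,y):=\frac{\sigma(x\bar y)}{\sigma(q^2\bar xy)}=\frac{z-u}{1+\tau u+uz},\qquad
d\mu(x):=\frac{-2\,dx}{\sigma(q)\,x}=\frac{b(x)^2\,du}{c}.
\end{gathered}
\end{equation}
Note that $x=1$ gives $u=1$, and $x=q$ gives $u=0$. For $\bu=(u_1,\ldots,u_k)$ we put
\[
\Phi(\bu)=\prod_{i<j}\frac{u_j-u_i}{1+\tau u_i+u_iu_j},\qquad
\Phi_U(\bu)=\Phi(\bu)\prod_i(1+u_i)\prod_{i<j}\frac{1-u_iu_j}{u_i+u_j+\tau u_iu_j}.
\]
For $I=\{I_1<\dots<I_k\}$ and an integer $r$, the symbol $[\bu^{I-r}]$ extracts the coefficient of $\prod_iu_i^{I_i-r}$ from the Laurent expansion valid for
\begin{equation}\label{order}
0<|u_1|\ll|u_2|\ll\dots\ll|u_k|\ll1 .
\end{equation}
If variables $z_l$ are still present at this stage, we take $|z_l-1|\ll|u_1|$. In other words, we expand first in powers of the $z_l-1$, then in $u_1$, then in $u_2$, and so on.

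\subsection{Removing a strip}
Consider $m$ columns with parameters $y_1,\ldots,y_m$, top labels $0$ and bottom labels $L$, where $|L|=k$. Let $\Psi_L$ be the weight when they are crossed by $k$ rows with parameters $x_1,\ldots,x_k$ from top to bottom, left labels $0$ and right labels $1$. Let $\Psi_L^U$ be the weight when they are crossed by $T(x_1),\ldots,T(x_k)$ instead. For a $k$-subset $I$ of $[m]$ define
\begin{align*}
\Lambda_I&=\prod_{i<j}\varphi(x_i,x_j)\prod_{i=1}^k\frac1{\prod_{l\le I_i}a(x_iy_l)\prod_{l\ge I_i}b(x_iy_l)},\\
\Lambda_I^U&=\Lambda_I\prod_{i<j}\varphi(x_i,\bar x_j)\prod_{i=1}^k\frac{x_i+\bar x_i}{\prod_{l=1}^m a(\bar x_iy_l)}.
\end{align*}
Let $\langle f\rangle=(2\pi\mathrm i)^{-k}\oint f\,d\mu(x_1)\cdots d\mu(x_k)$. Here $x_i$ runs counterclockwise along a small curve around $q$ on which $u_i=a(x_i)/b(x_i)$ has constant modulus. These moduli satisfy \eqref{order}, and $|y_l-1|\ll|u_1|$ for all $l$.

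\begin{lem}[Inversion formula]\label{inv}
For all $k$-subsets $I,L$ of $[m]$,
\[
\langle\Lambda_I\Psi_L\rangle=\langle\Lambda_I^U\Psi_L^U\rangle=\mathbf 1_{I=L}.
\]
\end{lem}

Both statements are proved in Appendix~\ref{app}. The first is a known orthogonality relation for Bethe wave functions; see Tracy and Widom \cite{TW08} and Borodin and Petrov \cite{BP18}. A homogeneous relative of the second appears in work on the exclusion process on a half-line \cite{TW13}. It is important for us that the $y_l$ remain free, since this lets us remove strips that cross each other.

We need two specializations, both immediate from \eqref{change}. If all $y_l$ equal $1$, then
\begin{equation}\label{kerA}
\Lambda_I\prod_i d\mu(x_i)=\Phi(\bu)\prod_i\frac{du_i}{c\,u_i^{I_i}\,b(x_i)^{m-1}}.
\end{equation}
If $y_l=1$ for $l>r$, $I\subseteq[m-r]$ and $z_l=a(y_l)/b(y_l)$, then
\begin{equation}\label{kerU}
\Lambda^U_{I+r}\prod_i d\mu(x_i)=\Phi_U(\bu)\prod_i\frac{du_i}{c\,u_i^{I_i}\,b(x_i)^{2m-2}\prod_{l\le r}b(y_l)^2\,\Theta^+(u_i,z_l)}.
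\end{equation}
If column $l$ has parameter $\bar y_l$ instead of $y_l$, the only change on the right is that $\Theta^+(u_i,z_l)$ becomes $\Theta^-(u_i,z_l)$.

\section{Vertically Symmetric ASMs}\label{sec:v}

\subsection{Prescribed rows and columns}
The middle column of a VSASM of order $2n+1$ is $(1,-1,\ldots,1)^T$. Its first $n$ columns therefore form an arbitrary configuration with left and top labels $0$, bottom labels $1$, and right labels $0,1,0,\ldots,1,0$. We give weight $w$ to each $-1$ in these columns.

Let $I,J,K$ be sets of sizes $\alpha,\beta,\gamma$, where
\begin{equation}\label{range}
R:=n-\alpha-\beta\ge0,\qquad \gamma\le n,\qquad I,J\subseteq[n-\gamma],\qquad K\subseteq[2R+1].
\end{equation}
Consider the $(2R+1)\times(n-\gamma)$ configurations with top labels $I$, bottom labels $[n-\gamma]\setminus J$, left labels $K$ and right labels $0,1,\ldots,1,0$. Let $\av(2n+1;I,J,K)$ be their generating function, with weight $w$ for each $-1$.

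These polynomials cover every boundary refinement. Indeed, prescribe an even number of top rows, an even number of bottom rows and any number of outer columns of a VSASM of any order. Suppose that $2R+1$ rows and $C$ columns of the left half remain. Let $I$ and $J$ consist of the remaining columns whose prescribed top entries, respectively bottom entries, have sum $1$. Let $K$ consist of the remaining rows whose prescribed left entries have sum $1$. If a completion exists, summing its entries in two ways gives $R-|K|=C-|I|-|J|$. So \eqref{range} holds with $n=C+|K|$, and the completions are counted by $\av(2n+1;I,J,K)$. For an odd number of prescribed rows, one sums over the possible next rows.

To state the partition function, put $\omega(x,y)=h(xy)h(x\bar y)$ and
\[
D_n[f]=\frac{\prod_{i,j=1}^n\omega(x_i,y_j)}{\prod_{i<j}(h(x_j)-h(x_i))(h(y_j)-h(y_i))}\,
\det_{1\le i,j\le n}\left(\frac{f(x_i,y_j)}{\omega(x_i,y_j)}\right).
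\]

\begin{theo}[Tsuchiya \cite{Tsu98}, Kuperberg {\cite[Theorem 10]{Kup02}}]\label{tsu}
The grid formed by $T(x_1),\ldots,T(x_n)$ and $n$ columns with parameters $y_1,\ldots,y_n$, top labels $0$ and bottom labels $1$ has weight $c^n\,D_n[1]\prod_ja(y_j)$.
\end{theo}

This is the formula quoted in \cite[Theorem 3.1]{FS19}, with U-turn parameter $q$, with $x_i$ replaced by $\bar x_i$, and with our normalization of the weights. Write $\Delta(s)=\prod_{i<j}(s_j-s_i)$ and define
\begin{equation}\label{Z}
Z_n(s_1,\ldots,s_n;t_1,\ldots,t_n)=\frac{\prod_{i,j=1}^n\Omega(s_i,t_j)}{\Delta(s)\Delta(t)}\det_{1\le i,j\le n}\left(\frac1{\Omega(s_i,t_j)}\right).
\end{equation}
This is a polynomial of degree at most $n-1$ in each variable. It is symmetric in each group of variables and invariant under exchanging the groups. \emph{Omitted arguments are understood to be $0$.} By \eqref{change} we have $\omega(x,y)=h(x)^2h(y)^2\,\Omega(\hat u,\hat z)$ and $h(x_j)-h(x_i)=h(x_i)h(x_j)(\hat u_i-\hat u_j)$. Hence
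\begin{equation}\label{DZ}
D_n[1]=Z_n(\hat\bu;\hat\bz)\prod_{i=1}^n\bigl(h(x_i)h(y_i)\bigr)^{n-1}.
\end{equation}

Now take $n$ columns with parameters $y_1,\ldots,y_\gamma,1,\ldots,1$, top labels $0$ and bottom labels $1$. Cross them, from top to bottom, by
\[
T(x_1),\ldots,T(x_\alpha),\quad\underbrace{T(1),\ldots,T(1)}_{R},\quad\text{a plain row},\quad T'(x'_\beta),\ldots,T'(x'_1).
\]
Let $u_i,v_j,z_l$ be the values of $a/b$ at $x_i,x'_j,y_l$. We compute the weight $W$ of this grid in two ways.

First, Lemma~\ref{move}(2) moves the plain row to the bottom. There it must consist of zeros, and it has weight $\prod_l b(y_l)$. Theorem~\ref{tsu} and \eqref{DZ} give
\begin{equation}\label{W}
W=c^n\,Z_n(\hat\bu,\hat\bv;\hat\bz)\prod_{i=1}^\alpha h(x_i)^{n-1}\prod_{j=1}^\beta h(x'_j)^{n-1}\prod_{l=1}^\gamma h(y_l)^n .
\end{equation}

Second, we cut off the top $2\alpha$ rows and the bottom $2\beta$ rows, and flip the latter. This gives
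\[
W=\sum_{L,M}\Psi^U_L(x;y)\,B_{L,M}\,\Psi^U_M(x';\bar y),
\]
where $B_{L,M}$ is the weight of the middle $2R+1$ rows with top labels $L$ and bottom labels $[n]\setminus M$. Apply Lemma~\ref{inv} to the top strip with the set $I+\gamma$, and to the bottom strip with the set $J+\gamma$. By \eqref{kerU} and \eqref{W}, for all $y_l$ near $1$ we obtain
\begin{equation}\label{B}
B_{I+\gamma,J+\gamma}=c^R\,G(\bz)\prod_{l=1}^\gamma z_l^n\,b(y_l)^{2R},
\end{equation}
where
\[
G(\bz)=[\bu^{I-n}][\bv^{J-n}]\,
\frac{\Phi_U(\bu)\,\Phi_U(\bv)\,Z_n(\hat\bu,\hat\bv;\hat\bz)}{\prod_{i,l}\Theta^+(u_i,z_l)\prod_{j,l}\Theta^-(v_j,z_l)}.
\]

In the configurations counted by $B_{I+\gamma,J+\gamma}$, each of the first $\gamma$ columns has top label $0$ and bottom label $1$. It therefore has an odd number of non-zero entries. Since $c^2/b(y_l)^2=1+\tau z_l+z_l^2$, the quotient $B_{I+\gamma,J+\gamma}/\prod_lb(y_l)^{2R}$ is a polynomial in $\bz$. So $G$ is a Laurent polynomial, and \eqref{B} holds for all $y_l$.

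Finally we cut off these $\gamma$ columns. After transposition they form a strip of single rows, so
\[
B_{I+\gamma,J+\gamma}=\sum_L\Psi_L(y;1,\ldots,1)\;c^{R-\gamma}\av(2n+1;I,J,L).
\]
We apply Lemma~\ref{inv} with the set $K$, using \eqref{kerA} with $m=2R+1$. The powers of $b(y_l)$ and of $c$ cancel against those in \eqref{B}, and we are left with $[\bz^{K-n-1}]\Phi(\bz)G(\bz)$. This proves our main result.

\begin{theo}\label{main}
Let $n\ge1$, let $I,J,K$ satisfy \eqref{range}, and let $\bu,\bv,\bz$ consist of $|I|,|J|,|K|$ variables. Then
\[
\av(2n+1;I,J,K)=[\bz^{K-n-1}]\,\Phi(\bz)\left([\bu^{I-n}][\bv^{J-n}]\,
\frac{\Phi_U(\bu)\,\Phi_U(\bv)\,Z_n(\hat\bu,\hat\bv;\hat\bz)}{\prod_{i,l}\Theta^+(u_i,z_l)\prod_{j,l}\Theta^-(v_j,z_l)}\right).
\]
The expression in parentheses, computed for $z_l$ near $1$, is a Laurent polynomial in $\bz$.
\end{theo}

Taking $I=J=K=\emptyset$ shows that $V_n:=Z_n(0)$ is the weighted number of VSASMs of order $2n+1$. We put $V_0=1$ and
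\[
P_n(z_1,\ldots,z_d)=(z_1\cdots z_d)^{n-1}Z_n(\hat z_1,\ldots,\hat z_d).
\]
Let $\avc(2n+1,k)$ be the weighted number of VSASMs whose first column has its $1$ in row $k$, and let $\av(2n+1,i)$ now be weighted as well. The cases of a single one-element set read
\begin{equation}\label{single}
\avc(2n+1,k)=[z^{k-2}]P_n(z),\qquad \av(2n+1,i)=[u^{i-1}](1+u)P_n(u).
\end{equation}

\begin{rem}
Hence $\av(2n+1,i)=\avc(2n+1,i)+\avc(2n+1,i+1)$ for every $w$. For $w=1$ this relation is equivalent to \eqref{FS}, by the result of \cite{RS04}. As $P_n(z)$ is palindromic, for $w=1$ the polynomial $(1+z)P_n(z)$ is the sum of $z^{i-1}$ times the product \eqref{FS} over $1\le i\le 2n$.
\end{rem}

\subsection{Reduction to the singly refined numbers}
The determinant in \eqref{Z} can be replaced by one whose size does not grow with $n$. Reductions of this kind are familiar for unrestricted ASMs \cite{CP12,Beh13}.

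\begin{prop}\label{reduce}
For $1\le d\le n$ we have
\begin{multline}\label{red1}
Z_n(s_1,\ldots,s_d;t_1,\ldots,t_d)=\frac{V_{n-d}\prod_{i,j=1}^d\Omega(s_i,t_j)}{\Delta(s)\Delta(t)\prod_{i=1}^d(s_it_i)^{n-d}}\\
\times\det_{1\le i,j\le d}\left(\frac1{\Omega(s_i,t_j)}-\sum_{l=1}^{n-d}\frac{(s_it_j)^{l-1}Z_l(s_i)Z_l(t_j)}{V_lV_{l-1}}\right)
\end{multline}
and
\begin{equation}\label{red2}
P_n(z_1,\ldots,z_d)=V_n\,\frac{\det_{1\le i,j\le d}\bigl(z_i^{2d-2j}(1-z_i)^{2j-2}P_{n-d+j}(z_i)/V_{n-d+j}\bigr)}{\prod_{i<j}(z_i-z_j)(1-z_iz_j)}.
\end{equation}
\end{prop}

\begin{proof}
Write $1/\Omega(s,t)=\sum m_{ij}s^it^j$, and note that $\Omega(s,0)=\Omega(0,t)=1$. Suppose that the first $r$ of the $s_i$ tend to $0$ in \eqref{Z}. Then the first $r$ rows are replaced by the coefficients of $s^0,\ldots,s^{r-1}$, and $\Delta(s)$ is replaced by $\Delta(s_{r+1},\ldots,s_n)\prod_{i>r}s_i^r$. The same holds for the $t_j$. In particular $V_n=\det(m_{ij})_{0\le i,j<n}$.

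These minors are positive, so the symmetric matrix $(m_{ij})$ has an $LDL^T$ decomposition:
\[
\frac1{\Omega(s,t)}=\sum_{l\ge1}\frac{V_l}{V_{l-1}}f_l(s)f_l(t),\qquad f_l(s)=s^{l-1}+O(s^l).
\]
With all $t_j=0$, column operations give $Z_n(s_1,\ldots,s_n)=V_n\det(f_j(s_i))/\Delta(s)$. Letting $n-d$ variables tend to $0$, we get
\[
Z_n(s_1,\ldots,s_d)=V_n\det_{1\le i,j\le d}\bigl(s_i^{d-n}f_{n-d+j}(s_i)\bigr)\big/\Delta(s).
\]
The case $d=1$ shows that $f_l(s)=s^{l-1}Z_l(s)/V_l$. Now \eqref{red2} follows from $\hat z_j-\hat z_i=(z_i-z_j)(1-z_iz_j)/(wz_iz_j)$.

For \eqref{red1}, let $n-d$ variables of each group tend to $0$. The resulting matrix has the block $(m_{ij})_{0\le i,j<n-d}$. The Schur complement of this block has the entries $1/\Omega(s_i,t_j)-\sum_{l\le n-d}(V_l/V_{l-1})f_l(s_i)f_l(t_j)$, as required.
\end{proof}

In Theorem~\ref{main} we can use \eqref{red1} with $d=\max(\alpha+\beta,\gamma)$, setting surplus variables to $0$. For $w=1$, Okada \cite[Theorem 2.4]{Oka06} showed that $D_n[1]$ is a constant multiple of a symplectic character in $x_1^2,\ldots,x_n^2,y_1^2,\ldots,y_n^2$. By \eqref{DZ}, $Z_n$ is then symmetric in all $2n$ variables. So for $w=1$ and $n\ge\alpha+\beta+\gamma$ the simpler determinant \eqref{red2} suffices, and its entries are given by \eqref{FS}.

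\subsection{The doubly and triply refined enumerations}
Let $w=1$ and $n\ge3$. Let $A_n(i,j,k)$ count the VSASMs of order $2n+1$ in which the first $1$ of the second row is in column $i$, the first $1$ of the penultimate row is in column $j$, and the $1$ of the first column is in row $k$. A star means that the corresponding position is free. Since $i=1$ is equivalent to $k=2$, and $j=1$ is equivalent to $k=2n$, these extreme cases are covered by $A_n(i,j,*)$. That number is read off directly from Theorem~\ref{main}.

In all other cases $A_n(i,j,k)=\av(2n+1;\{i-1\},\{j-1\},\{k-2\})$. By Theorem~\ref{main}, this is $[z^{k-4}][u^{i-2}v^{j-2}]F$, where
\[
F=\frac{(1+u)(1+v)P_n(u,v,z)}{(u+z-1)(1-u+uz)\,(1-z+vz)(v+z-vz)}
\]
and the inner coefficient is taken for $|z-1|\ll|u|,|v|$. To pass to ordinary Taylor coefficients, we remove the poles at $u=1-z$ and $v=1-\bar z$.

If $\Omega(s_1,t_1)=0$, only the terms containing the $(1,1)$ entry survive in \eqref{Z}. Thus
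\[
Z_n(s_1,s_2;t_1)=\frac{\Omega(s_2,t_1)\,Z_{n-1}(s_2)}{(s_1t_1)^{n-1}(1-s_2/s_1)}.
\]
Take $(s_1,s_2,t_1)=(\hat u,\hat v,\hat z)$ with $u=1-z$. Then $s_1t_1=uz$ and $1-s_2/s_1=\Theta^+(v,z)/(vz^2)$. This gives the first of the identities
\[
P_n(1-z,v,z)=\Theta^-(v,z)P_{n-1}(v),\qquad P_n(u,1-\bar z,z)=z^{2n-4}\,\Theta^+(u,z)P_{n-1}(u),
\]
and the second follows on replacing $z$ by $\bar z$. The two polar parts of $F$ are therefore
\[
F_1=\frac{(1+v)P_{n-1}(v)}{z(u+z-1)},\qquad F_2=\frac{z^{2n-4}(1+u)P_{n-1}(u)}{1-z+vz}.
\]

For $|z-1|\ll|u|,|v|$, the expansion of $F_1$ contains only negative powers of $u$, and that of $F_2$ only negative powers of $v$. So we may replace $F$ by $F-F_1-F_2$. This function is holomorphic for small $u,v$ and $z$ near $1$. We can thus take Taylor coefficients at $u=v=0$ term by term, and then expand at $z=0$. The term $F_2$ contributes nothing, since $k-4<2n-4$. By \eqref{single}, $-F_1$ contributes $\binom{i+k-5}{i-2}\av(2n-1,j-1)$. The same argument applies with $J=\emptyset$, using $P_n(1-z,z)=V_{n-1}$. We have proved the following.

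\begin{theo}\label{three}
Let $w=1$ and $n\ge3$, and let $P_n$ be given by \eqref{red2}. For $1\le i,j\le n$,
\[
A_n(i,j,*)=[u^{i-1}v^{j-1}]\,(1+u)(1+v)P_n(u,v).
\]
For $2\le i\le n$ and $3\le k\le2n$,
\[
A_n(i,*,k)=\binom{i+k-5}{i-2}V_{n-1}-[z^{k-4}][u^{i-2}]\frac{(1+u)P_n(u,z)}{(1-u-z)(1-u+uz)}.
\]
For $2\le i,j\le n$ and $3\le k\le2n-1$,
\begin{multline*}
A_n(i,j,k)=\binom{i+k-5}{i-2}\av(2n-1,j-1)\\
-[z^{k-4}][u^{i-2}v^{j-2}]\frac{(1+u)(1+v)P_n(u,v,z)}{(1-u-z)(1-u+uz)(1-z+vz)(v+z-vz)}.
\end{multline*}
In this theorem the brackets denote Taylor coefficients at $u=v=0$, followed by a Laurent coefficient at $z=0$.
\end{theo}

For example, for $k=3,4,5,6$ we get $A_3(2,*,k)=3,3,2,1$ and $A_3(3,*,k)=3,5,4,2$. Together with $A_3(1,*,2)=3$, these account for the $26$ VSASMs of order $7$.

\section{Vertically and Horizontally Symmetric ASMs}\label{sec:vh}

\subsection{Prescribed rows and columns}
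We return to general $w$. A VHSASM of order $2m+1$ corresponds to its top left $m\times m$ block. This is a configuration with left and top labels $0$, whose right and bottom labels read $0,1,0,1,\ldots$. Let $m\ge2$ and $n=\lfloor m/2\rfloor$. Take $\alpha,\gamma\le n$, an $\alpha$-subset $I$ of $[m-2\gamma]$ and a $\gamma$-subset $K$ of $[m-2\alpha]$. Let $\avh(2m+1;I,K)$ be the generating function of the $(m-2\alpha)\times(m-2\gamma)$ configurations with top labels $I$, left labels $K$, and right and bottom labels $0,1,0,1,\ldots$. Again each $-1$ has weight $w$. As in Section~\ref{sec:v}, these polynomials count the completions of arbitrary prescribed outer rows and columns.

A \emph{double column} is the transpose of a double row.

\begin{theo}[Kuperberg {\cite[Theorem 10]{Kup02}}]\label{uu}
Let $W_n$ be the weight of the grid formed by $n$ double rows with parameters $x_i$ and $n$ double columns with parameters $y_j$, all of type $T$ or all of type $T'$. Then $W_n=D_n[1]\,D_n[W_1]$.
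\end{theo}

This is the formula quoted in \cite[Theorem 4.1]{FS19}, with both U-turn parameters equal to $q$ or both equal to $\bar q$. We have used its case $n=1$ to rewrite the entries of the second determinant.

In terms of $u$, the two extra weights of $T(x)$ are $1+(w-1)u$ and $1-u$, each divided by $b(x)u(2+\tau u)$. Summing the five configurations of the $2\times2$ grid with the help of \eqref{change}, we find
\[
\frac{W_1}{c\,h(x)h(y)}=
\begin{cases}1-\hat u\hat z&\text{for type }T,\\ 1-\hat u\hat z+w(1+\hat u)(1+\hat z)&\text{for type }T'.\end{cases}
\]
Define $Y_n$ by \eqref{Z}, with the matrix entries $1/\Omega(s,t)$ replaced by $(1-st)/\Omega(s,t)$. As in \eqref{DZ}, for type $T$ we get $D_n[W_1]=c^nY_n(\hat\bu;\hat\bz)\prod_i(h(x_i)h(y_i))^n$. For type $T'$ the same holds with $Y_{n+1}$ in place of $Y_n$. To see this, set $s_{n+1}=t_{n+1}=0$ in $Y_{n+1}$, subtract the last row from the others, and use
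\[
\frac{1-st}{\Omega(s,t)}-1=st\,\frac{1-st+w(1+s)(1+t)}{\Omega(s,t)}.
\]

Now form the $m\times m$ grid with double rows $T(x_1),\ldots,T(x_n)$, followed by a plain row if $m$ is odd. Arrange the columns in the same way, with parameters $y_j$. If $m$ is odd, Lemma~\ref{move}(2) moves the plain row to the top and the plain column to the left. There they consist of zeros and contribute $\prod_ih(x_i)h(y_i)$, and the remaining grid is of type $T'$. For both parities the weight is therefore
\[
c^n\,Z_n(\hat\bu;\hat\bz)\,Y_{m-n}(\hat\bu;\hat\bz)\prod_{i=1}^n\bigl(h(x_i)h(y_i)\bigr)^{m-1}.
\]

Set $x_i=1$ for $i>\alpha$ and $y_l=1$ for $l>\gamma$. We remove the top $2\alpha$ rows by Lemma~\ref{inv} with the set $I+2\gamma$. In \eqref{kerU}, the two columns with parameters $y_l,\bar y_l$ contribute $b(y_l)^4\Theta^+\Theta^-$ to the denominator. So the remaining grid has weight
\[
c^{n-\alpha}\,H(\bz)\prod_{l=1}^\gamma z_l^{m-1}\,b(y_l)^{2(m-2\alpha)-2},
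\]
where $H$ is the expression in parentheses in Theorem~\ref{vh} below. A double column contains an odd number of zeros, and its extra weights are odd in $y_l$. Hence the weight is an even rational function of each $y_l$. It follows that $H$ is rational in $\bz$, and that the formula holds for all $y_l$.

We then remove the first $2\gamma$ columns by Lemma~\ref{inv} with the set $K$, using \eqref{kerU} with $r=0$ and with $m-2\alpha$ in place of $m$. What is left has weight $c^{n-\alpha-\gamma}\avh(2m+1;I,K)$. This gives the next result.

\begin{theo}\label{vh}
For $m,n,I,K$ as above, and with $\bu,\bz$ consisting of $|I|,|K|$ variables,
\[
\avh(2m+1;I,K)=[\bz^{K-m}]\,\Phi_U(\bz)\left([\bu^{I-m}]\,
\frac{\Phi_U(\bu)\,Z_n(\hat\bu;\hat\bz)\,Y_{m-n}(\hat\bu;\hat\bz)}{\prod_{i,l}\Theta^+(u_i,z_l)\,\Theta^-(u_i,z_l)}\right).
\]
\end{theo}

In particular, $V_nY_n(0)$ is the weighted number of VHSASMs of order $4n+1$, so $Y_n(0)>0$. Proposition~\ref{reduce} and its proof therefore carry over, with $Y_l$, $Y_l(0)$ and the matrix entries $(1-st)/\Omega$ in place of $Z_l$, $V_l$ and $1/\Omega$.

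\subsection{The singly refined numbers}
Let $w=1$. The numbers $Y_n(0)=1,2,11,170,\ldots$ are then quotients of the product formulas of Okada \cite{Oka06} and Kuperberg \cite{Kup02}. It remains to find $Y_n(s)$. We use a three-term functional equation, following the method of Stroganov \cite{Str06}.

Fix $r\ge1$. Now $\Omega=1-st(3+s+t)$, and the coefficient of $t^j$ in $(1-st)/\Omega$ is monic of degree $2j$ in $s$. As in the proof of Proposition~\ref{reduce}, $f(s)=s^rY_{r+1}(s)$ is a linear combination of these coefficients for $j\le r$, in which the last one is multiplied by $Y_r(0)$. Hence
\[
g(z)=(1+z)z^rY_{r+1}(\hat z)=\sum_i g_{r,i}z^i
\]
is a palindromic polynomial of degree $2r+1$ with $g_{r,0}=Y_r(0)$.

The map $z\mapsto1-\bar z$ has order three. Let $s_1,s_2,s_3$ be the values of $\hat z$ along the orbit $z,\ 1-\bar z,\ 1/(1-z)$. Their sum is $-3$ and their product is $-1$. So $\Omega(s_1,t)=-s_1(t-s_2)(t-s_3)$, and
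\[
\frac{1-s_it}{\Omega(s_i,t)}=\frac{1+t^2-t(s_i+\bar s_i)}{(t-s_1)(t-s_2)(t-s_3)}\qquad(i=1,2,3).
\]
The three points $(s_i+\bar s_i,f(s_i))$ are thus collinear. Since $s_3+\bar s_3-s_2-\bar s_2=(s_3-s_2)(1+s_1)$, the sum of $(s_3-s_2)(1+s_1)f(s_1)$ over the orbit is $0$. With $\kappa=1-z+z^2$, this summand equals
\[
\left(\frac{\kappa^3}{z^2(1-z)^2}\right)^{r+1}\frac{(1-z)^{4r+1}g(z)}{\kappa^{3r+1}},
\]
and the first factor is constant on the orbit. We obtain
\begin{equation}\label{fe}
(1-z)^{4r+1}g(z)+z^{2r+1}g(1-\bar z)=z^{4r+1}g(1-z).
\end{equation}

So the coefficients of $z^{2r+2},\ldots,z^{4r}$ in $(1-z)^{4r+1}g(z)$ vanish. This means that, for $1-2r\le i\le4r$, the number $g_{r,i}$ is a polynomial in $i$ of degree at most $4r$. It vanishes at the $4r-2$ points of this range with $i<0$ or $i>2r+1$. Therefore it is $\binom{2r-1+i}{2r-1}\binom{4r-i}{2r-1}$ times a polynomial of degree at most $2$. As $g$ is palindromic, this polynomial is an affine function of $i(2r+1-i)$. It is determined by $g_{r,0}$ and by the relation $g_{r,1}=r\,g_{r,0}$, which is the coefficient of $z$ in \eqref{fe}.

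Finally, Theorem~\ref{vh} with $I=\{i\}$ and $K=\emptyset$ gives $[u^{i-2}]P_n(u)g(u)$, where $r=m-n-1$. Together with \eqref{single}, this yields the following.

\begin{theo}\label{simple}
Let $w=1$. For $r\ge1$ and $0\le i\le2r+1$ we have
\[
g_{r,i}=Y_r(0)\left(1-\frac{i(2r+1-i)}{2r(2r+1)}\right)\frac{\binom{2r-1+i}{2r-1}\binom{4r-i}{2r-1}}{\binom{4r}{2r-1}}.
\]
Let $m\ge3$, $n=\lfloor m/2\rfloor$ and $1\le i\le m$. The number of VHSASMs of order $2m+1$ whose second row has its first $1$ in column $i$ is
\[
\sum_{1\le j<k\le i}(-1)^{k-j-1}\av(2n+1,j)\;g_{m-n-1,\,i-k},
\]
where $\av(2n+1,j)$ denotes the product \eqref{FS} for $1\le j\le2n$.
\end{theo}

\begin{rem}
This double sum of products replaces the expressions in \cite[Theorems 4.2 and 4.3]{FS19}, which involve a root of unity and numbers of rhombus tilings. Up to normalization, the $g_{r,i}$ also occur in Stroganov's refined enumeration of half-turn symmetric ASMs \cite{Str06}.
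\end{rem}

\section{Concluding Remarks}\label{sec:end}

For VSASMs and VHSASMs, the weighted enumeration with any prescribed outer rows and columns is now expressed through one-variable polynomials, and these are explicit for $w=1$. Two problems are not addressed by our arguments.
\begin{enumerate}
\item The bijections requested in \cite{FS19} are still to be found. In view of \eqref{single}, a bijection for $\av(2n+1,i)=\avc(2n+1,i)+\avc(2n+1,i+1)$ can be required to preserve the number of $-1$'s.
\item We have not treated the classes with a diagonal symmetry. These need a version of Lemma~\ref{inv} for strips that meet the diagonal.
\end{enumerate}

\appendix
\section{Proof of the Inversion Formula}\label{app}

We prove Lemma~\ref{inv} first for $I=[k]$, by Korepin's freezing argument \cite{Kor82}. We then move the elements of $I$ by exchange relations, as is done for the quantum Knizhnik--Zamolodchikov equation in \cite{DZ07}. The integrals are continuous in the $y_l$, so we may take these to be generic.

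\medskip
\noindent\textbf{Step 1: $I=[k]$, single rows.}
We use induction on $k$, the case $k=0$ being trivial, and integrate over $x_1$ first. Inside its contour, $b(x_1y_l)$ is close to $c$ and $\varphi(x_1,x_j)$ is regular. The only pole is the zero $x_1=q\bar y_1$ of $a(x_1y_1)$. There $d\mu(x_1)/a(x_1y_1)$ has residue $1$, and $b(x_1y_1)=c$.

At this point a zero in the top left corner has weight $0$. So the corner entry is $1$, and all other entries of the first row and the first column are $0$. In particular, the integral vanishes unless $1\in L$. The first row has weight $c\prod_{l>1}b(x_1y_l)$, which cancels the factor $1/\prod_{l\ge1}b(x_1y_l)$ of $\Lambda_I$. For $j>1$, the first entry of row $j$ has weight $b(x_jy_1)$. Since
\begin{equation}\label{cancel}
\varphi(q\bar y_1,x)=\frac{a(xy_1)}{b(xy_1)},
\end{equation}
this weight cancels the factor $\varphi(x_1,x_j)/a(x_jy_1)$ of $\Lambda_I$. What remains is the same integral for $k-1$ rows and the columns $2,\ldots,m$.

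\medskip
\noindent\textbf{Step 2: $I=[k]$, double rows.}
There are no further poles inside the contour of $x_1$. Indeed, $a(\bar x_1y_l)$ is close to $c$, and $\Psi^U_L$ is regular at $x_1=q$ by Lemma~\ref{move}(1). Moreover
\[
\varphi(x_1,\bar x_j)=\frac{1-u_1u_j}{u_1+u_j+\tau u_1u_j}
\]
is regular there because $|u_1|\ll|u_j|$.

At $x_1=q\bar y_1$ the first row and column are frozen as in Step 1. The first row has right label $1$, so the second row has right label $0$ and consists of zeros. Its weight, multiplied by the extra weight of $T(x_1)$, is
\[
\frac{\sigma(x_1)}{\sigma(q^2\bar x_1^2)}\,b(\bar x_1y_1)\prod_{l>1}a(\bar x_1y_l)=\frac{\prod_{l\ge1}a(\bar x_1y_l)}{x_1+\bar x_1}.
\]
Here we used $b(\bar x_1y_1)=\sigma(q^2\bar x_1^2)/\sigma(q)$ and $a(\bar x_1y_1)=\sigma(x_1^2)/\sigma(q)$. This cancels the corresponding factor of $\Lambda^U_I$. For $j>1$, the first entry of the lower row of $T(x_j)$ has weight $b(\bar x_jy_1)$. By \eqref{cancel}, it cancels $\varphi(x_1,\bar x_j)/a(\bar x_jy_1)$. The upper rows behave as in Step 1, and the induction goes through.

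\medskip
\noindent\textbf{Step 3: general $I$.}
Suppose that the statement holds for a set $I$, for all $L$ and all $y_l$ near $1$. Let $p\in I$ and $p+1\in[m]\setminus I$. Denote by a prime the exchange of $p$ and $p+1$ in a set, and by $*$ the exchange of $y_p$ and $y_{p+1}$. Put
\[
\lambda=\frac{\sigma(q^2)}{\sigma(q^2y_p\bar y_{p+1})},\qquad \rho=\frac{\sigma(\bar y_py_{p+1})}{\sigma(q^2y_p\bar y_{p+1})}.
\]
By \eqref{ybe}, $\Psi_L=\lambda\Psi_L^*+\rho\Psi_{L'}^*$ if $L\ne L'$, and $\Psi_L=\Psi_L^*$ otherwise. The hypothesis, applied with $y_p$ and $y_{p+1}$ exchanged, therefore gives
\[
\langle\Lambda_I^*\Psi_L\rangle=\lambda\,\mathbf 1_{I=L}+\rho\,\mathbf 1_{I'=L}.
\]
On the other hand, the factors of $\Lambda_I$ that belong to elements other than $p$ are invariant under $*$. The identity $a(xy_p)=\lambda\,a(xy_{p+1})+\rho\,b(xy_p)$ thus shows that $\Lambda_I^*=\lambda\Lambda_I+\rho\Lambda_{I'}$. Consequently
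\[
\langle\Lambda_I^*\Psi_L\rangle=\lambda\,\mathbf 1_{I=L}+\rho\,\langle\Lambda_{I'}\Psi_L\rangle .
\]
As $\rho\neq0$, the statement holds for $I'$. The argument for double rows is identical, because $\Lambda^U_I/\Lambda_I$ is independent of $I$ and symmetric in the $y_l$. Every $k$-subset is reached from $[k]$ by such moves, so Lemma~\ref{inv} is proved.\qed

\begin{thebibliography}{Zei96b}

\bibitem[AR13]{AR13} A. Ayyer and D. Romik. New enumeration formulas for alternating sign matrices and square ice partition functions. \emph{Adv. Math.}, 235:161--186, 2013.

\bibitem[Beh13]{Beh13} R. E. Behrend. Multiply-refined enumeration of alternating sign matrices. \emph{Adv. Math.}, 245:439--499, 2013.

\bibitem[BP18]{BP18} A. Borodin and L. Petrov. Higher spin six vertex model and symmetric rational functions. \emph{Selecta Math.}, 24:751--874, 2018.

\bibitem[CP12]{CP12} F. Colomo and A. G. Pronko. An approach for calculating correlation functions in the six-vertex model with domain wall boundary conditions. \emph{Theoret. Math. Phys.}, 171:641--654, 2012.

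\bibitem[DZ07]{DZ07} P. Di Francesco and P. Zinn-Justin. Quantum Knizhnik--Zamolodchikov equation: reflecting boundary conditions and combinatorics. \emph{J. Stat. Mech.}, P12009, 2007.

\bibitem[FH22]{FH22} I. Fischer and H. H\"ongesberg. Alternating sign matrices with reflective symmetry and plane partitions: $n+3$ pairs of equivalent statistics and a Cauchy-type identity. arXiv:2207.04469.

\bibitem[Fis09]{Fis09} I. Fischer. An operator formula for the number of halved monotone triangles with prescribed bottom row. \emph{J. Combin. Theory Ser. A}, 116:515--538, 2009.

\bibitem[Fis11]{Fis11} I. Fischer. Refined enumerations of alternating sign matrices: monotone $(d,m)$-trapezoids with prescribed top and bottom row. \emph{J. Algebraic Combin.}, 33:239--257, 2011.

\bibitem[FS19]{FS19} I. Fischer and M. P. Saikia. Refined enumeration of symmetry classes of alternating sign matrices. arXiv:1906.07723.

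\bibitem[Kor82]{Kor82} V. E. Korepin. Calculation of norms of Bethe wave functions. \emph{Comm. Math. Phys.}, 86:391--418, 1982.

\bibitem[KR10]{KR10} M. Karklinsky and D. Romik. A formula for a doubly refined enumeration of alternating sign matrices. \emph{Adv. in Appl. Math.}, 45:28--35, 2010.

\bibitem[Kup96]{Kup96} G. Kuperberg. Another proof of the alternating-sign matrix conjecture. \emph{Internat. Math. Res. Notices}, (3):139--150, 1996.

\bibitem[Kup02]{Kup02} G. Kuperberg. Symmetry classes of alternating-sign matrices under one roof. \emph{Ann. of Math. (2)}, 156:835--866, 2002.

\bibitem[Mot10]{Mot10} K. Motegi. Two point functions for the six vertex model with reflecting end. arXiv:1006.4692.

\bibitem[Oka06]{Oka06} S. Okada. Enumeration of symmetry classes of alternating sign matrices and characters of classical groups. \emph{J. Algebraic Combin.}, 23:43--69, 2006.

\bibitem[PR19]{PR19} I. R. Passos and G. A. P. Ribeiro. Boundary correlations for the six-vertex model with reflecting end boundary condition. arXiv:1904.06383.

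\bibitem[RS04]{RS04} A. V. Razumov and Yu. G. Stroganov. Refined enumerations of some symmetry classes of alternating-sign matrices. \emph{Theoret. Math. Phys.}, 141:1609--1630, 2004.

\bibitem[Str06]{Str06} Yu. G. Stroganov. Izergin--Korepin determinant at a third root of unity. \emph{Theoret. Math. Phys.}, 146:53--62, 2006.

\bibitem[Tsu98]{Tsu98} O. Tsuchiya. Determinant formula for the six-vertex model with reflecting end. \emph{J. Math. Phys.}, 39:5946--5951, 1998.

\bibitem[TW08]{TW08} C. A. Tracy and H. Widom. Integral formulas for the asymmetric simple exclusion process. \emph{Comm. Math. Phys.}, 279:815--844, 2008.

\bibitem[TW13]{TW13} C. A. Tracy and H. Widom. The Bose gas and asymmetric simple exclusion process on the half-line. \emph{J. Stat. Phys.}, 150:1--12, 2013.

\bibitem[Yan26]{Yan26} L. Yang. Proof of a refined decomposition conjecture for alternating sign matrices. arXiv:2612.33471.

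\bibitem[Zei96a]{Zei96a} D. Zeilberger. Proof of the alternating sign matrix conjecture. \emph{Electron. J. Combin.}, 3(2):R13, 1996.

\bibitem[Zei96b]{Zei96b} D. Zeilberger. Proof of the refined alternating sign matrix conjecture. \emph{New York J. Math.}, 2:59--68, 1996.

\end{thebibliography}
\end{document}
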